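# Mesh Legendrians by one-parameter Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Álvarez-Gavela and Igusa computed the Legendrian Turaev torsion of mesh Legendrians by two-parameter Morse theory. They deduced that certain formally equivalent Legendrian links, which no natural invariant distinguishes, are not Legendrian isotopic. We give a short proof of their results, in which the computation follows a Morse complex along straight segments. We also show that the winding number of a mesh Legendrian is always a Legendrian isotopy invariant, which settles the cases they left open.

## 1. Results

Let $G$ be a trivalent graph in a closed connected oriented surface $\Sigma$, all of whose faces are discs. Loops and multiple edges are allowed. Colour $P$ vertices positive and the other $N$ negative, and put $w(G)=(P-N)/2$. These data define the *mesh Legendrian* $\Lambda_G\subset J^1\Sigma$, a link with one sphere for each face (§3). Admissible generating families and the Legendrian Turaev torsion $T$ are defined in §2. Throughout, $E\to\Sigma$ is an oriented circle bundle with Euler number $e(E)$.

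The following theorem collects the main results of [AI, §1.1].

**Theorem A (Álvarez-Gavela–Igusa).**

1. *For each torsion pair $(W,\rho)$, the set $T(\Lambda,W,\rho)$ is a Legendrian isotopy invariant of Legendrians $\Lambda$ of Euler type.*
2. *$\Lambda_G$ has an admissible generating family on $E\times\mathbb R^{2k}$ if and only if $e(E)=\pm w(G)$.*
3. *Suppose $e(E)=|w(G)|>0$, and let $\varepsilon$ be the sign of $w(G)$. If $(E,\rho)$ is a torsion pair and $\rho$ sends the oriented fibre to $\zeta^{-1}$, then $T(\Lambda_G,E,\rho)=\{\pm(1-\zeta^\varepsilon)\}$.*
4. *If $\Lambda_{G_0}$ and $\Lambda_{G_1}$ are Legendrian isotopic, then $|w(G_0)|=|w(G_1)|$. If this number is not $1$ or $2$, then $w(G_0)=w(G_1)$.*
5. *For every $\Sigma$ there are infinitely many distinct pairs of Legendrian links $\Lambda_\pm\subset J^1\Sigma$ which are formally isotopic, are not distinguished by any natural invariant, and are not Legendrian isotopic.*

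An invariant is *natural* if it is preserved by the 1-jet lifts of diffeomorphisms of $\Sigma$.

**The previous proof.** The only proof I know is that of [AI]; the recent paper [AIS] refers to it for these results. Its core is a two-parameter bifurcation analysis. One locates the exchange points near each vertex, moves them into corners, contracts a loop of handle slides using Steinberg relations, and solves an equation in nine elementary matrices. One then punctures the surface, passing to a double cover if there is only one face, and finishes with a second-order expansion. The existence of generating families comes from [IK], together with a separate computation of the Euler number.

**What is new.** We prove Theorem A without two-parameter Morse theory. The key observation is that the coefficient of $y$ in $\partial x$ cannot change while $x$ is a lowest critical point of its index and $y$ is a highest one of its index. Applied along six segments leaving a vertex, this shows that every admissible generating family has, at the vertex, the differential
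$$\partial x_i=y_i-\beta_i y_{i-1}\qquad(i\in\mathbb Z/3).$$
Parts (2) and (3) then follow from a double count and a direct construction. None of the steps listed in the previous paragraph is needed.

We use no result of [AI] or [IK]. Our two tools, both also used in [AI], are homotopy lifting and the classical description of a one-parameter family of Morse complexes. Three ideas are borrowed: the comparison of a product over vertices with a product over edges [AI], the tilting deformation in Lemma 3 [AI], and the use of disjoint discs in a circle bundle in Lemma 2 [IK].

The last section, which is not needed for Theorem A, solves the problem posed in [AI, §1.1] of removing the restriction in (4).

**Theorem B.** *If $\Lambda_{G_0}$ and $\Lambda_{G_1}$ are Legendrian isotopic, then $w(G_0)=w(G_1)$.*

## 2. Two standard tools and the invariant

Let $F\to W\to B$ be a bundle of closed connected orientable manifolds. A function $f$ on $W\times\mathbb R^d$ is a *generating family* for $\Lambda\subset J^1B$ if its fibre derivative is transverse to zero and the map $x\mapsto(b,\partial_bf,f)$ embeds the fibrewise critical set $C_f$ onto $\Lambda$. Write $f_b$ for the restriction to the fibre over $b$. Regular points of $\Lambda\to B$ are nondegenerate critical points of $f_b$. A path crossing a fold transversally gives a generic birth or death.

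Call $f$ *tame* if the norm of its fibrewise gradient, in a product metric, tends to infinity at infinity. In families we require this uniformly. Call $f$ *admissible* if $d=2k$ and $f$ is at bounded $C^1$ distance from the standard quadratic form $Q_k$ of signature $(k,k)$. Admissible functions are tame, and tame functions are fibrations at infinity in the sense of [EG, §0.2.1].

**Fact 1 (homotopy lifting; [Ch], [EG, Theorem 4.1.1]).** *Let $f$ be a tame generating family for $\Lambda_0$, and let $\Lambda_t$ be a Legendrian isotopy. For some even $l$ there is a smooth path of generating families $f_t$ for $\Lambda_t$ such that $f_0=f\oplus Q_l$ and all $f_t-f_0$ are supported in one compact set.*

Now take a tame Morse function on $F\times\mathbb R^d$, a Morse–Smale gradient for a metric that is standard at infinity, and a covering with abelian deck group $\Gamma$. Tameness confines connecting trajectories to a compact set, so Morse theory works as on a closed manifold. The Morse complex is free over $\mathbb Z[\Gamma]$. Choosing a lift of each critical point gives a basis, up to signs. Write $[x:y]$ for the coefficient of $y$ in $\partial x$. It vanishes unless $x$ has higher critical value than $y$.

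**Fact 2 ([Ce], [La], [Hu, §3]).** *A tame path of functions with Morse ends can be perturbed so that it is Morse except for finitely many generic births and deaths. Along any path of the latter kind, Morse–Smale gradients at the ends can be joined so that the based complex, with lifts moved continuously, changes by finitely many of the following moves.*

- ***Slide.*** *A basis element $x$ is replaced by $x\pm gx'$, where $g\in\Gamma$, and $x'$ has the same index as $x$ and a strictly lower critical value at that moment.*
- ***Death, or its reverse, birth.*** *Two critical points $x,y$ merge. If their lifts also merge, then $[x:y]=\pm1$ just before. The complex is replaced by its quotient by the span of $x$ and $\partial x$, based by the remaining critical points.*

An acyclic finite based complex over a commutative ring $A$ has a *torsion*
$$\tau=\det(\partial+\gamma:C_{\rm odd}\to C_{\rm even})\in A^\times/\pm1,$$
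where $\gamma$ is any chain contraction [Mi]. Slides are elementary basis changes. Up to such changes, a death removes a summand $A\xrightarrow{\pm1}A$. So both moves preserve homology and torsion.

**The invariant.** A closed Legendrian $\Lambda$ is of *Euler type* if each component is simply connected and has degree zero over $B$. A *torsion pair* $(W,\rho)$ consists of $W$ and a homomorphism $\rho:\pi_1W\to A^\times$ such that $\rho(\pi_1F)=\rho(\pi_1W)$ and the $\rho$-twisted complex of $F$ is acyclic.

Let $f$ be an admissible generating family for $\Lambda$ with $k$ even. Lift each component of $C_f$ to the covering with deck group $\operatorname{im}\rho$. For generic $b$ this gives a basis of the twisted Morse complex of $f_b$. That complex is acyclic, because the straight path from $f_b$ to a stabilized Morse function on $F$ is tame. Let $\tau(f,\rho)$ be its torsion, and let $T(\Lambda,W,\rho)$ be the set of these torsions as $f$ varies.

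This is the definition of [AI] in the language of coverings. Their paths between critical points must close up, through a component of $C_f$, to loops in $\ker\rho$. This says exactly that the chosen lifts lie on one lift of that component.

**Proof that $\tau(f,\rho)$ is well defined, and of A(1).** Orient $C_f$ as the zero set of the fibre derivative. The local degree of $C_f\to B$ at a Morse point is then $(-1)^{\rm index}$. Changing the lift of a component therefore multiplies the torsion by a unit raised to the degree of that component, which is zero.

The lift of $C_f$ extends to a neighbourhood of $C_f$. Along any path in $B$ it therefore survives the perturbation in Fact 2, and merging points have merging lifts. So the torsion is independent of $b$.

Given a Legendrian isotopy, take $f_t$ from Fact 1. Adding $Q_l$ only shifts degrees by an even number. The critical sets of the $f_t$ form a copy of $\Lambda\times[0,1]$, whose components are simply connected and so lift. The same argument along a path in $B\times[0,1]$ gives $\tau(f,\rho)=\tau(f_1,\rho)$. Thus $T(\Lambda_0,W,\rho)\subset T(\Lambda_1,W,\rho)$, and symmetry gives equality. ∎

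## 3. Mesh Legendrians in coordinates

Take the triangulation of $\Sigma$ dual to $G$, and make each triangle $\Delta$ equilateral with side $1$. Its centre $V$ is a vertex of $G$. Label its corners $p_1,p_2,p_3$, **clockwise if $V$ is positive and counterclockwise if $V$ is negative**. Indices are taken mod 3. Let $m_i$ be the midpoint of the side opposite $p_i$, so that $G\cap\Delta$ consists of the segments $Vm_i$. Put
$$h_i(b)=\tfrac49-|b-p_i|^2,\qquad D_i=\{b\in\Delta:h_i(b)\ge0\}.$$

Since $1/\sqrt3<2/3<\sqrt3/2$, the sets $\{h_i>0\}$ cover $\Delta$ and all contain $V$, and the sector $D_i$ misses the side opposite $p_i$. The arcs $h_i=0$ and $h_{i+1}=0$ cross at one point $q_{i,i+1}$. Along the median from $p_3$ one meets, in order,
$$p_3,\qquad q_{12},\qquad V,\qquad \{h_3=0\},\qquad m_3 .$$

Let $c_i$ be $\delta$ times a nonnegative bump function which equals $1$ near $q_{i-1,i}$ and is supported in a small disc about that point. These three discs are disjoint, and each misses $G$, the sides of $\Delta$ and the other two medians. The constant $\delta>0$ is small. Over $D_i$ take the two sheets
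$$z_i^\pm=c_i\pm2h_i^{3/2}.$$

The sectors around a vertex $p$ of the triangulation form an immersed disc, which is an enlarged face of $G$. On this disc the $h_i$ and $c_i$ fit together into functions $h$ and $c$. For smoothness at the cone point $p$, modify $h$ within distance $1/4$ of $p$ to be constant near $p$, keeping it radially nonincreasing and at most $4/9$. The two sheets over the disc are the front of the Legendrian sphere
$$(b,s)\longmapsto(b,\ dc+3s\,dh,\ c+2s^3),\qquad s^2=h(b). \tag{1}$$

The union of these spheres is $\Lambda_G$. Lemma 3 checks that it is embedded. Its front has a saucer over each face and a clasp along each edge, and at each vertex the cusp curve $i$ passes under the cusp curve $i+1$. These are the local pictures, with the same chirality, by which [AI] define $\Lambda_G$ up to Legendrian isotopy. Two sectors of one triangle may belong to the same disc. This affects nothing below.

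## 4. The computation

Regard $E$ as a principal $\mathbb R/\mathbb Z$-bundle with fibre coordinate $\theta$. On the infinite cyclic cover of a fibre, let $u$ be the deck transformation $\theta\mapsto\theta-1$. Morse complexes are now over $R=\mathbb Z[u^{\pm1}]$.

Let $f$ be an admissible generating family for $\Lambda_G$ on $E\times\mathbb R^{2k}$. Write $x_i$ and $y_i$ for the critical points with values $z_i^+$ and $z_i^-$. Over the sector $D_i$ they sweep out a disc, folded along the cusp. Trivialize $E$ over each triangle, and lift each of its three folded discs to the cyclic cover. We call the resulting lifts of $x_i$ and $y_i$ *paired*. Another choice multiplies $x_i$ and $y_i$ by the same power of $u$.

**Proposition 1.** *We have $e(E)=\pm w(G)$. If $w(G)\ne0$ and $\varepsilon=e(E)/w(G)$, then the Morse complex at any vertex of $G$ lies in degrees $k+1$ and $k$, and with paired lifts $\det\partial=\pm(1-u^\varepsilon)$.*

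**Proof.** The straight path from $f_b$ to $\cos2\pi\theta+Q_k$ is tame. So the Morse homology of $f_b$ is $R/(1-u)$, in degree $k$. Over $p_i$ the only critical points are $x_i$ and $y_i$. The differential there must be nonzero, so $x_i$ has index $k+1$ and $y_i$ has index $k$. These indices are constant along the open sheets.

Fix Morse–Smale gradients over the vertices of $G$ and over the midpoints of its edges.

*Step 1: one triangle.* By the description of a slide, $[x:y]$ is unchanged by slides as long as no point of index $k+1$ is strictly below $x$ and no point of index $k$ is strictly above $y$.

Walk from $V$ towards $q_{12}$. On this segment $h_1=h_2\le h_3$ and $c_1=c_3=0\le c_2$. So $x_1$ is a lowest upper point, $y_2$ is a highest lower point, and $[x_1:y_2]$ is constant. Just before $q_{12}$ we have $z_1^+<z_2^-$. Hence $[x_1:y_2]=0$ at $V$.

Now walk from $V$ to $m_3$. Here all $c_i$ vanish and $h_3\le h_1=h_2$, and the pair $x_3,y_3$ dies on the way. The only possible slides add a multiple of $x_3$ to $x_1$ or $x_2$, or add a multiple of $y_1$ or $y_2$ to $y_3$. They change neither $[x_3:y_3]$ nor the quotient by $\langle x_3,\partial x_3\rangle$ with its generators $x_1,x_2,y_1,y_2$. Hence $[x_3:y_3]=\pm1$ at $V$, and the based complex at $m_3$ is this quotient of the complex at $V$.

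The same statements hold after permuting indices cyclically. With suitable signs for the $x_i$, the complex at $V$ is therefore
$$\partial x_i=y_i-\beta_i y_{i-1},\qquad\beta_i\in R .$$
Put $v=\beta_1\beta_2\beta_3$. The determinant of $\partial$ is $1-v$ and its cokernel is $R/(1-v)$. Comparing with the homology gives an equality of ideals
$$(1-v)=(1-u). \tag{2}$$
In particular $v\neq0$. The complex at $m_3$ is obtained by setting $y_3=\beta_3y_2$, so there
$$[x_2:y_1]=-\beta_2,\qquad[x_1:y_2]=-\beta_1\beta_3,\qquad[x_1:y_2]\,[x_2:y_1]=v. \tag{3}$$
The last product does not depend on the choice of paired lifts. So adjacent triangles, and hence all triangles, have the same $v$ up to sign.

Orient $\partial\Delta$ counterclockwise. Give its side running from $p_i$ to $p_j$ the *label* $[x_i:y_j]$, computed at the midpoint. By (3), the product of the three labels of $\Delta$ is $\pm v$ if $V$ is positive and $\pm v^2$ if $V$ is negative.

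*Step 2: one side.* Let $S$ be a side running from $p_i$ to $p_j$ in $\partial\Delta$, and let $\Delta'$ be the triangle across $S$. Identify their cyclic covers over $S$ so that their lifts of the pair $x_i,y_i$ agree. The $\Delta'$-lift of the pair $x_j,y_j$ is then $u^{n_S}$ times its $\Delta$-lift, for some integer $n_S$. The label of $S$ in $\Delta'$ is thus $\pm u^{n_S}[x_j:y_i]$. By (3), the two labels of $S$ have product $\pm u^{n_S}v$.

The integers $n_S$ are clutching numbers for $E$. To see this, let $\theta_i:D_i\to\mathbb R$ be the $\theta$-coordinate of the lifted point $y_i$. Let $\varphi_i$ be the partition of unity proportional to $\max(h_i,0)$. Then $\sigma_\Delta=\sum\varphi_i\theta_i\bmod1$ is a section of $E$ over $\Delta$. These sections agree at the vertices of the triangulation. Along $S$ we have
$$\sigma_{\Delta'}=\sigma_\Delta-n_S\varphi_j,$$
where $\varphi_j$ runs from $0$ to $1$. A counterclockwise loop around $S$ goes from $p_i$ to $p_j$ in $\Delta'$ and returns in $\Delta$. The section winds $-n_S$ times along it. Therefore $e(E)=-\sum_S n_S$.

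*Step 3: the double count.* There are $3(P+N)/2$ sides. Multiplying all labels, first by triangles and then by sides, gives
$$v^{P+2N}=\pm u^{-e(E)}\,v^{3(P+N)/2},\qquad\text{that is,}\qquad v^{w(G)}=\pm u^{e(E)} .$$
If $w(G)=0$, then $e(E)=0$. Otherwise $v$ is a unit of $R$, so $v=\pm u^m$. By (2), $1-v=\pm u^a(1-u)$ for some $a$, which forces $v=u^\varepsilon$ with $\varepsilon=\pm1$. Then $e(E)=\varepsilon w(G)$. ∎

## 5. Existence and formal triviality

**Lemma 2.** *The Legendrian given by (1) is generated by a function on some oriented circle bundle $E_G$.*

**Proof.** Over each disc, slightly enlarged, take a trivial $\mathbb R/\mathbb Z$-bundle. Denote its zero section by $\sigma_i$ over the sector $D_i$. Along an edge of $G$, two discs overlap in a lens, whose two ends are disjoint triple overlaps. On each lens choose a smooth transition function $\sigma_j-\sigma_i$ with values in $[1/3,2/3]$, such that $\sigma_{i+1}-\sigma_i=1/3$ on every triple overlap. The cocycle condition holds, and this defines $E_G$.

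Near $\sigma_i$ use the fibre coordinate $s=10(\theta-\sigma_i)$. The sets $K_i=\{s^2\le h_i\}$ are disjoint. Near $K_i$ put
$$f=c_i+s^3-3h_is .$$
This generates (1), with $s$ replaced by $-s$. In each fibre, $f$ falls from $z_i^+$ to $z_i^-$ across the arc $K_i$, and has positive derivative just outside it. It remains to extend $f$ with positive fibre derivative over the gaps between the arcs.

In one fibre this is possible if $z_i^-<z_j^+$ whenever $K_j$ is the next arc after $K_i$. Now
$$z_j^+-z_i^-=c_j-c_i+2h_i^{3/2}+2h_j^{3/2}.$$
If $j=i$ there is only one arc, so $h_i>0$ and the difference is positive. If $j\ne i$ and $\delta$ is small, the difference is positive away from the point $h_i=h_j=0$. Near that point all three sectors' sections are in the cyclic order $1,2,3$ and the third arc is present. So $j=i+1$, and $c_j-c_i=\delta>0$.

An extension over one fibre extends to nearby fibres. The conditions on $f$ are convex, so a partition of unity on $\Sigma$ patches the local extensions. ∎

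A *formal Legendrian* is an embedding together with a homotopy of injective bundle maps from its differential to a map with Legendrian image.

**Lemma 3.** *For small $\delta$, $\Lambda_G$ is embedded. If all vertices are positive, it is formally isotopic to a union of standard saucers over disjoint discs.*

**Proof.** Identify vectors and covectors by the flat metric, and let $J$ be clockwise rotation by $90^\circ$. For $\lambda\ge0$ and $0\le r\le1/3$, modify (1) by replacing $h$ with $h-r$ and adding $\lambda J\nabla h$ to the covector. This gives immersions $\iota_{\lambda,r}$, which are Legendrian for $\lambda=0$.

A double point must involve two different sectors of a triangle, say $D_1$ and $D_2$. In a positive triangle choose oriented coordinates $(X,Y)$ with $p_1=(0,-\frac12)$, $p_2=(0,\frac12)$ and $p_3=(\frac{\sqrt3}2,0)$. Equality of heights and of covectors reads
$$\begin{aligned}
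c_2-c_1&=2(s_1^3-s_2^3),\\
\partial_Y(c_2-c_1)+3s_1(1+2Y)+3s_2(1-2Y)&=0,\\
\partial_X(c_2-c_1)+6X(s_1-s_2)+2\lambda&=0.
\end{aligned}$$

Take $r=0$. For $\delta=0$ the first two equations force $s_1=s_2=0$, that is, $b=q_{12}$. By compactness, for small $\delta$ they force $b$ to be near $q_{12}$, where $c_2-c_1\equiv\delta$ and $X>0$. The first equation then gives $s_1>s_2$, so the third fails for every $\lambda\ge0$. For $\lambda=0$ the mirror image of this argument applies in negative triangles. Thus $\Lambda_G$ is always embedded.

Now suppose all vertices are positive, and take $L$ large. Then $\iota_{\lambda,r}$ is an embedding on three sides of the rectangle $[0,L]\times[0,1/3]$:

- for $r=0$, by the argument above;
- for $\lambda=L$, because the third equation fails;
- for $r=1/3$, because the discs have radius $1/3$ and are embedded and disjoint.

Along these sides, equip $\iota_{\lambda,r}$ with the homotopy of differentials $d\iota_{\lambda',r}$, where $\lambda'$ runs from $\lambda$ to $0$. Here tangent spaces are identified along segments in the cotangent fibres, by a connection preserving the contact planes and their symplectic form. This is a formal isotopy from $\iota_{0,0}=\Lambda_G$ to $\iota_{0,1/3}$, which is a union of saucers over disjoint discs. ∎

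## 6. Proof of Theorem A

Part (1) was proved in §2.

**(2)** Necessity is Proposition 1. Applied to the family of Lemma 2, it also gives $e(E_G)=\pm w(G)$. So every $E$ with $e(E)=\pm w(G)$ is isomorphic to $E_G$, up to the orientation of the fibre. Adding $Q_k$ to the family of Lemma 2 proves sufficiency.

**(3)** The set is nonempty by (2). For any admissible $f$ with $k$ even, compute $\tau(f,\rho)$ at a vertex of $G$. The twisted complex is that of Proposition 1 with $u=\zeta$, and the lifts in the definition are paired. Since $k+1$ is odd, $\tau(f,\rho)=\det\partial=\pm(1-\zeta^\varepsilon)$.

**(4)** Fact 1 and (2) give $|w(G_0)|=|w(G_1)|=:n$. The case $n=0$ is now clear. For $n\ge3$ take $e(E)=n$. Then $H_1(E)\cong H_1(\Sigma)\oplus\mathbb Z/n$, with the fibre generating $\mathbb Z/n$. So there is a torsion pair with $\zeta=e^{2\pi\sqrt{-1}/n}$. Since $(1-\zeta)/(1-\zeta^{-1})=-\zeta\ne\pm1$, parts (1) and (3) show that $w(G_0)$ and $w(G_1)$ have the same sign.

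**(5)** Triangulate $\Sigma$ with $2n$ triangles, where $n\ge3$. Let $\Lambda_+$ be the mesh Legendrian of the dual graph with all vertices positive. Let $\Lambda_-$ be its image under the 1-jet lift of an orientation-reversing diffeomorphism. By definition, no natural invariant distinguishes them.

By Lemma 3 and its image under this lift, both are formally isotopic to the standard unlink with the same number of components. But $\Lambda_-$ is a mesh Legendrian with all vertices negative. The winding numbers are $n$ and $-n$, so by (4) the two links are not Legendrian isotopic. Finally, $n$ can be arbitrarily large, and different $n$ give different pairs by (4). ∎

## 7. Proof of Theorem B

If $\Sigma$ has positive genus, pull the isotopy back to a connected threefold cover. This triples both winding numbers, so A(4) applies.

Now let $\Sigma=S^2$. By A(4) we may assume $w(G_0)\ne0$. We will divide the torsion of the link by the torsions of its components. The quotient is defined without specializing $u$ to a root of unity.

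**Families for the components.** Take $E=E_{G_0}$ and $f$ from Lemma 2. A component $\Lambda^\alpha$ of $\Lambda_{G_0}$ corresponds to a ball $K=\{s^2\le h\}\subset E$. Choose smooth functions $H,Z$ on $E$ with $H=h-s^2$ and $Z=c+3s^2$ near $K$, and with $H<0$ outside $K$. On $E\times\mathbb R$ define the tame function
$$g^\alpha=\xi^3-3H\xi+Z .$$
Its fibrewise critical points satisfy $\xi^2=H$, so they lie over $K$ and have $|\xi|\le2/3$. Near them,
$$g^\alpha=c+\xi^3-3h\xi+3(1+\xi)s^2 .$$
Thus $g^\alpha$ generates $\Lambda^\alpha$, with the same indices as $f$.

Perturb the isotopy, fixing its ends, so that the projection of its trace to $\Sigma\times[0,1]$ has only fold singularities outside a set of codimension two [AGV]. Apply Fact 1 to $f$ and, separately, to each $g^\alpha$. This gives families $f_t$ and $g^\alpha_t$.

Their fibrewise Morse complexes are acyclic over $\mathbb Q(u)$. Indeed, the homology for $f_t$ is $R/(1-u)$, and $g_t^\alpha$ is joined by a tame path to a stabilization of $\xi^3+\xi$, which has no critical points.

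**The quotient.** Let $L^\alpha\cong S^2\times[0,1]$ be the trace of $\Lambda^\alpha$. A point of $L^\alpha$ over $(b,t)$ gives a critical point of $f_{t,b}$ and one of $g^\alpha_{t,b}$. Their indices have the same parity. This is because each family orients the connected manifold $L^\alpha$ so that the local degree is $(-1)^{\rm index}$, and the two orientations agree at $t=0$.

The positions of these two critical points in the circle $E_b$ differ by a continuous function $L^\alpha\to\mathbb R/\mathbb Z$. Since $L^\alpha$ is simply connected, this function lifts to $\psi^\alpha:L^\alpha\to\mathbb R$. Translation by $\psi^\alpha$ turns a lift of the first critical point to the cyclic cover into a lift of the second.

At a generic $(b,t)$, choose any lifts for $f_{t,b}$, use the corresponding lifts for all the $g^\alpha_{t,b}$, and set
$$\kappa(b,t)=\frac{\tau(f_{t,b})}{\prod_\alpha\tau(g^\alpha_{t,b})}\in\mathbb Q(u)^\times/\pm1 .$$
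Changing one lift multiplies the numerator and the denominator by the same power of $u$. So $\kappa$ does not depend on the lifts. A generic path in $\Sigma\times[0,1]$ meets only folds, and at a fold merging lifts correspond to merging lifts, by continuity of $\psi^\alpha$. By Fact 2, $\kappa$ is constant.

**Evaluation at the ends.** Let $t\in\{0,1\}$, and let $b$ be a vertex of $G_t$. Choose paired lifts for $f_{t,b}$. By continuity of $\psi^\alpha$, the corresponding lifts for $g^\alpha_{t,b}$ are also paired. By Proposition 1, the numerator of $\kappa$ is $\pm(1-u^{\varepsilon_t})$, where $\varepsilon_t=e(E)/w(G_t)$.

The torsion of $g^\alpha_{t,b}$ with paired lifts does not depend on which paired lifts are used. By Fact 2 it is also independent of $b$. A trivalent graph on $S^2$ has $2+(P+N)/2\ge3$ faces, so we can move $b$ to the centre of a face other than that of the component $\alpha$. There $g^\alpha_{t,b}$ has no critical points, and its torsion is $\pm1$.

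Hence $1-u^{\varepsilon_0}=\pm(1-u^{\varepsilon_1})$ in $\mathbb Q(u)$. This gives $\varepsilon_0=\varepsilon_1$, and so $w(G_0)=w(G_1)$. ∎
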